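\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Consensus times for monotone aggregation on ordered alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $N$ agents holds a value in a finite totally ordered set. One random
agent at a time samples $r$ agents and adopts the output of a fixed monotone
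idempotent rule $f$ on their values. Mossel found the order of the expected
consensus time for two values. We treat any finite number of values.

Each value has an upward and a downward \emph{invasion degree}. If no degree
equals $1$, the expected consensus time from every non-constant configuration
is $\Theta(N(1+\log d_f))$, where $d_f$ is the Hamming distance to an
attracting consensus. This covers all symmetric rules with $r\ge2$. If some
degree equals $1$, the worst-case time is $\Omega(N^{2-1/m})$ for a
combinatorial parameter $m\in\{2,3,\dots,\infty\}$. So we obtain an exact
criterion for consensus in time $O(N\log N)$, and every rule that fails it
needs time $\Omega(N^{3/2})$. The exponent $2-1/m$ is exact provided no value
has one degree equal to $1$ and the other positive. An example on five values
shows that this proviso cannot be dropped.
\end{abstract}

\noindent\textbf{MSC 2020.} 60J27, 60K35, 37C65, 91D30, 68W15.

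\smallskip
\noindent\textbf{Keywords.} consensus time, monotone aggregation, ordered
alphabet, cooperative system, Poincar\'e inequality, opinion dynamics.

\section{Introduction}

\subsection{Model and Main Results}

\paragraph{The dynamics.}
Let $\cA=\{0,\dots,k\}$ with $k\ge1$. A \emph{rule} is a map
$f:\cA^r\to\cA$ that is non-decreasing in each coordinate and satisfies
$f(y,\dots,y)=y$ for all $y$. In one step of the chain on $\cA^N$, a uniformly
chosen agent samples $r$ agents, independently and uniformly from all $N$, and
adopts $f$ of their values. Let $T$ be the number of steps until the
configuration is constant, and let $\E_x$ denote expectation from the
configuration $x$. For $k=1$ this is the model of Mossel~\cite{Mossel}.

\paragraph{Notation.}
For values $y\ne z$, let $y^{i\to z}\in\cA^r$ have $z$ in coordinate $i$ and
$y$ elsewhere, and put
\[
D(y,z)=\#\{i: f(y^{i\to z})=z\}.
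\]
Let $z^+(y)$ be the smallest $z>y$ with $D(y,z)\ge1$, and set
$D^+(y)=D(y,z^+(y))$. If there is no such $z$, set $D^+(y)=0$. Define $z^-(y)$
and $D^-(y)$ in the same way from the largest $z<y$ with $D(y,z)\ge1$. These
are the \emph{invasion degrees} of $y$. The rule is \emph{non-degenerate} if no
invasion degree equals $1$, and \emph{degenerate} otherwise. It is \emph{tame}
if $\min(D^-(y),D^+(y))\ne1$ for every $y$. All non-degenerate rules are tame,
and so are all rules on two values.

The \emph{range} of a configuration $x$ is the interval $[\min x,\max x]$. A
value $y$ in the range is \emph{attracting} if $D(y,z)=0$ for every other $z$
in the range. Let $d_f(x)$ be the minimum over attracting $y$ of the number of
agents not holding $y$, with $d_f(x)=N$ if there is no such $y$.

Call $(y,z)$ a \emph{critical pair} if $z\in\{z^+(y),z^-(y)\}$ and $D(y,z)=1$.
Let $i$ be the coordinate with $f(y^{i\to z})=z$. A \emph{formula} is a finite
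rooted tree whose internal nodes have $r$ ordered children and whose leaves are
labelled $y$ or $z$. It is evaluated by applying $f$ at each internal node. Its
\emph{principal leaf} is reached from the root by always taking the $i$th
child. Let $m(y,z)$ be the least number of leaves labelled $z$ in a formula
that has value $z$ and principal leaf $y$, with $m(y,z)=\infty$ if there is
none. If a formula of value $z$ has just one leaf $z$, that leaf is principal,
so $m(y,z)\ge2$. For degenerate $f$ put
\[
m=m(f)=\max\{m(y,z): (y,z)\text{ is a critical pair}\}.
\]
By Lemma~\ref{lem:endpoint}, $m=\infty$ exactly when $f$ has a \emph{dictator
pair}, that is, two values on which $f$ is a coordinate projection. For $k=1$,
the quantities $D^+(0)$, $D^-(1)$, $d_f$ and $m$ are the $D_0$, $D_1$, $d_f$
and $m$ of~\cite{Mossel}.

\begin{theorem}[Main result]\label{thm:main}
For every rule $f$ on a finite ordered alphabet there are $c,C>0$, depending
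only on $f$, such that the following hold for all $N\ge2$.

\emph{(i) Non-degenerate rules.} For every non-constant $x\in\cA^N$,
\[
cN\bigl(1+\log d_f(x)\bigr)\le\E_xT\le CN\bigl(1+\log d_f(x)\bigr).
\]

\emph{(ii) Degenerate rules.} With $m=m(f)$ and $1/\infty=0$,
\[
\max_x\E_xT\ge cN^{2-1/m}.
\]
If $f$ is also tame, then $\max_x\E_xT\le CN^{2-1/m}\log N$.

\emph{(iii) Tameness cannot be dropped.} For every $l\ge60$ there is a rule on
five values with $m=2$ and $\max_x\E_xT\ge cN^{2-1/l}$.
\end{theorem}

\begin{corollary}\label{cor:gap}
The worst-case expected consensus time is $\Theta(N\log N)$ if $f$ is
non-degenerate, and $\Omega(N^{3/2})$ otherwise. It is $\Theta(N\log N)$
whenever $r\ge2$ and $f$ is invariant under a transitive group of permutations
of its coordinates.
\end{corollary}

The last assertion holds because such a rule has $D(y,z)\in\{0,r\}$. It applies
to all order statistics and to rounded means and trimmed means. The exponent
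$3/2$ is attained on two values~\cite{Mossel}.

Part~(i) extends \cite[Theorem~1(i)]{Mossel} to all finite ordered alphabets
with no loss. Part~(ii) extends the worst-case exponents of the other two
regimes of that theorem. Two things remain open. Our upper bound in~(ii) has a
factor $\log N$ that is not needed for $k=1$, and we prove no upper bound for
rules that are not tame.

\subsection{AI Use}
The results and the text of this paper were produced by an AI system. No
numerical computation is used in the proofs.

\subsection{Proof ideas}
For $k\ge2$ the counts do not form a birth-death chain. Their mean-field limit
is a $k$-dimensional cooperative differential equation, which may be reducible,
and the noise vanishes at the boundary of the simplex. We do not classify the
invariant sets of this equation. Instead we couple the chain to a slightly
larger copy whose law is almost the same. If both extreme values survived for
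much longer than $N\log N$ steps, the gap between the copies would grow
exponentially and exceed the size of the population.

We measure the gap in log-odds. The Poincar\'e inequality then gives a gain,
but the motion of the state causes a loss that is quadratic in the velocity.
The velocity itself solves the linearised equation, and we combine it with the
Poincar\'e gain to build an exact subsolution (Lemma~\ref{lem:slow}). Where this
subsolution gains nothing, the gap is carried by very rare values that grow or
decay at an integer rate. A weighted sum of logarithms accounts for those
periods (Lemma~\ref{lem:potential}). The outcome is an expansion estimate on
windows of fixed length (Proposition~\ref{prop:window}), uniform up to the
boundary of the simplex, which we transfer to the chain.

In a degenerate rule a rare value is neutral to first order. At density $p$ its
drift has order $p^m$, so noise dominates up to about $N^{1-1/m}$ agents. In
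the example for part~(iii), rare values on opposite sides of the majority
suppress the intermediate values that would end this phase.

\subsection{Related work}
The closest work is Mossel's~\cite{Mossel}, which credits Heller and
Arigapudi~\cite{HA} with the motivating infinite-population result. From
\cite{Mossel} we take the model, the role of the endpoint degrees and the use
of the Poincar\'e inequality. We also use two cases of its Theorem~1: for
$k=1$, the worst-case expected time is $O(N\log N)$ for $x_1\vee x_2$ and
$\Theta(N^2)$ for a dictator.

General classes of majority-like rules on two values are treated by Schoenebeck
and Yu~\cite{SY}, Shimizu and Shiraga~\cite{SS}, and Becker and
Panagiotou~\cite{BP}. On ordered alphabets there are results for particular
dynamics, such as the median rule of Doerr, Goldberg, Minder, Sauerwald and
Scheideler~\cite{DGMSS} and incremental voting~\cite{CRS}. Those results allow
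the alphabet to grow with $N$. Ours fix the alphabet and allow any rule.

Deriving instability in a cooperative system from a velocity of mixed sign is
the idea behind Hirsch's exclusion of attracting cycles~\cite{Hirsch}. Bena\"im
and Hirsch~\cite{BH} show that occupation measures of small-step processes with
an irreducible cooperative mean field concentrate on stable equilibria. Here we
need a logarithmic time bound and cannot assume irreducibility.
Lemma~\ref{lem:near} is a fixed-arity statement in the spirit of Friedgut, Kalai
and Naor~\cite{FKN}. Our sums of logarithms are average Lyapunov functions in
the sense of Hofbauer~\cite{Hof}. Coupling two copies that are close in total
variation is a known way to obtain anti-concentration; see
Chatterjee~\cite{Cha}.

\subsection{Outline}
Section~\ref{sec:nondeg} proves Theorem~\ref{thm:main}(i). Its main step,
Proposition~\ref{prop:elim}, is proved for tame rules so that it can be used
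again. Section~\ref{sec:deg} proves parts~(ii) and~(iii).

\section{The non-degenerate regime}\label{sec:nondeg}

From now on each agent updates at rate $1$ in continuous time. The consensus
time $\tau$ of this process satisfies $\E T=N\,\E\tau$. Since
$\min x\le f(x)\le\max x$, the range never grows. Two copies driven by the same
clocks and samples stay ordered. \emph{Duality} means reversing the order of
$\cA$; every statement below has a dual, which we use freely. The letters $c,C$
denote positive constants that do not depend on $N$ or on the state. Bounded
$N$ is absorbed into these constants.

\subsection{Preliminaries on the mean-field map and the Poincar\'e inequality}

For a law $\mu$ on $\cA$ put $P_a=\mu([a,k])$ and $Q_y=\mu([0,y])$, with
$P_{k+1}=Q_{-1}=0$. The indices $a,b\in\{1,\dots,k\}$ are called
\emph{thresholds}. We identify $\mu$ with $P=(P_1,\dots,P_k)$. Let $\bar\Sigma$
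be the set of all laws, and $\Sigma$ the set of those with $\mu(0),\mu(k)>0$.

Let $Y=(Y_1,\dots,Y_r)$ have law $\mu^{\otimes r}$ and let $\nu$ be the law of
$f(Y)$. Put $F_a=\mathbf 1\{f\ge a\}$ and $G_a(P)=\E F_a(Y)$. When $\mu$ is the
empirical law of the configuration, $NP_a$ increases by one at rate
$N(1-P_a)G_a$ and decreases by one at rate $NP_a(1-G_a)$. The \emph{mean-field
equation} is therefore
\begin{equation}\label{eq:ode}
\dot P=G(P)-P,\qquad\text{equivalently}\qquad \dot\mu=\nu-\mu .
\end{equation}
Define on $\bar\Sigma$
\[
w_a=P_a(1-P_a),\qquad A_{ab}=\partial G_a/\partial P_b,\qquad
\cE_a=\sum_bA_{ab}w_b-G_a(1-G_a),
\]
and on $\Sigma$
\[
v_a=\frac{G_a-P_a}{w_a},\qquad K_{ab}=\frac{A_{ab}w_b}{w_a},\qquad
\gamma_a=\frac{\cE_a}{w_a},\qquad \Gamma_a=\gamma_a+\sum_{b\ne a}K_{ab}.
\]
Thus $v_a$ is the velocity of $\log(P_a/(1-P_a))$ under~\eqref{eq:ode}. Duality
changes the sign of $v$ and preserves $w,K,\gamma,\Gamma$, after relabelling
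the thresholds.

\begin{lemma}[Properties of $G$]\label{lem:G}
On $\bar\Sigma$ we have $G_a\le rP_a$, $1-G_a\le r(1-P_a)$, $0\le A_{ab}\le r$,
and
\begin{equation}\label{eq:derivs}
A_{ab}w_b\le Cw_a,\qquad |\partial_b\partial_{b'}G_a|\,w_bw_{b'}\le Cw_a .
\end{equation}
On $\Sigma$ we have $|v_a|\le r$, $0\le\gamma_a\le C$ and
\begin{equation}\label{eq:K}
K_{ab}\le C\min\Bigl\{1,\ \frac{w_b}{w_a},\ \frac{1-P_b}{1-P_a}\Bigr\}.
\end{equation}
If $F_a=\sum_{S\subseteq[r]}F_{a,S}$ is the orthogonal Efron--Stein
decomposition~\cite{ES} under $\mu^{\otimes r}$, then
\begin{equation}\label{eq:ES}
\cE_a=\sum_{S\ne\emptyset}(|S|-1)\,\E F_{a,S}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from $\min x\le f(x)\le\max x$. They give
$|v_a|\le r$, because $v_a=G_a/P_a-(1-G_a)/(1-P_a)$.

Call coordinate $i$ \emph{$b$-pivotal} if, given the other coordinates of $Y$,
we have $F_a=1$ exactly when $Y_i\ge b$. Increasing $P_b$ moves mass from $b-1$
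to $b$, so
\[
A_{ab}=\sum_i\Pp(i\text{ is $b$-pivotal}).
\]
Hence $A_{ab}P_b\le rG_a$ and $A_{ab}(1-P_b)\le r(1-G_a)$. This
gives~\eqref{eq:K} and the first bound in~\eqref{eq:derivs}. The second
derivative is a sum over $i\ne j$ of expected second differences. Such a
difference vanishes unless $F_a=1$ at $(Y_i,Y_j)=(b,b')$ and $F_a=0$ at
$(b-1,b'-1)$, so the same argument applies to it.

Finally $\sum_bA_{ab}w_b=\sum_i\E\Var_i(F_a)=\sum_S|S|\,\E F_{a,S}^2$, where
$\Var_i$ is the variance over $Y_i$. Subtracting $\Var F_a$
gives~\eqref{eq:ES}, and $0\le\gamma_a\le\sum_bK_{ab}$.
\end{proof}

\begin{lemma}[Near equality in the Poincar\'e inequality]\label{lem:near}
Let $P\in\Sigma$, $y<a$ and $\mu(y)\ge\theta>0$. With constants depending only
on $f$ and $\theta$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $|G_a/P_a-D(y,a)|\le C\Gamma_a$;
\item if $D(y,a)=1$, then $|G_a-P_a|\le C\gamma_a$;
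\item if $P_a\le1/2$, then $\sum_{b<a}K_{ab}\le C(\gamma_a+w_a)$.
\end{enumerate}
When $P_a\le1/2$, there is always such a $y$ with $\theta=1/(2k)$.
\end{lemma}

\begin{proof}
Let $b_i$ be the least $z$ with $f(y^{i\to z})\ge a$, or $k+1$ if there is
none. Then $b_i\ge a$, with equality for exactly $D(y,a)$ coordinates. Put
$F^0=\sum_i\mathbf 1\{Y_i\ge b_i\}$. We claim that
\begin{equation}\label{eq:FKN}
\E|F_a(Y)-F^0|\le C\cE_a .
\end{equation}
Let $Y'$ be an independent copy of $Y$. The second difference of $F_a$ obtained
by exchanging $Y_i$ with $Y_i'$ and $Y_j$ with $Y'_j$ has mean square
$4\sum_{S\ni i,j}\E F_{a,S}^2\le4\cE_a$. Now
\[
F_a(Y)-F^0=\sum_i\bigl[F_a(Y_1,\dots,Y_i,y,\dots,y)
-F_a(Y_1,\dots,Y_{i-1},y,\dots,y)-F_a(y^{i\to Y_i})\bigr].
\]
As $F_a(y,\dots,y)=0$, the $i$th bracket telescopes over $j<i$ into second
differences of this kind, in which $Y_i'$, $Y_j'$ and some of the other
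coordinates are fixed at $y$. Fixing them costs a factor at most $\theta^{-r}$
in mean square. The differences are integers, so~\eqref{eq:FKN} follows.

Put $R=\sum_{i:b_i>a}P_{b_i}/P_a$. By~\eqref{eq:FKN},
$G_a/P_a=D(y,a)+R+O(\gamma_a)$. If $a<b_i\le k$, then
$A_{ab_i}\ge\theta^{r-1}$ and $w_{b_i}/w_a\ge P_{b_i}/P_a$. So
$R\le C\Gamma_a$, which proves~(a). If $b_j=a$ and $i\ne j$, then
$P_aP_{b_i}\le\Pp(F^0\ge2)\le C\cE_a$. So $RP_a\le C\gamma_a$, which
proves~(b).

For~(c), let $b<a$. A coordinate can be $b$-pivotal only if another one is at
least $a$, so $A_{ab}\le r^2P_a$. If $P_b\le2P_a$, this gives $K_{ab}\le Cw_a$.
Otherwise the event $\{Y_i'<b\le Y_i<a\}$ has probability at least $w_b/2$. If
it occurs and $i$ is $b$-pivotal, then exchanging $Y_i$ with $Y_i'$ changes
$F_a$ but not $F^0$. By~\eqref{eq:FKN}, $A_{ab}w_b\le C\cE_a$.
\end{proof}

\subsection{Endpoint structure}

\begin{lemma}[Invasion degrees]\label{lem:endpoint}
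Let $y<z$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $y\le y'<z$, then $D(y',z)\ge D(y,z)$.
\item If $D(y,z)\ge2$ and $P_z>0$, then $G_z/P_z-1\ge Q_y-2rQ_{y-1}$.
\item If $D(y,z)\ge1$ and $D(z,y)\ge1$, then $\{y,z\}$ is a dictator pair.
\item If $\{y,z\}$ is a dictator pair, then $D^+(y)=D^-(z)=1$ and
$m(f)=\infty$. Conversely, if $m(f)=\infty$ there is a dictator pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows from $f(y^{i\to z})\le f(y'^{\,i\to z})\le z$.

For~(b), let $i,j$ be two coordinates counted by $D(y,z)$. Then $f(Y)\ge z$
whenever $\max(Y_i,Y_j)\ge z$ and $\min Y\ge y$. Hence
$G_z\ge2P_z-P_z^2-2rP_zQ_{y-1}$, and $1-P_z\ge Q_y$.

For~(c), suppose $f(y^{i\to z})=z$ and $f(z^{j\to y})=y$. Then
$x_i\le f(x)\le x_j$ on $\{y,z\}^r$, which forces $i=j$.

For~(d), let $f(x)=x_i$ on $\{y,z\}^r$ and put $z'=z^+(y)\le z$. For $j\ne i$
we have $f(y^{j\to z'})\le f(y^{j\to z})=y$, so $D^+(y)=1$. Dually $D^-(z)=1$.
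A formula with leaves in $\{y,z'\}$ and principal leaf $y$ has value $y$, since
this is so even after raising $z'$ to $z$. Hence $m(y,z')=\infty$.

Conversely let $(y,z)$ be critical with coordinate $i$ and $m(y,z)=\infty$; by
duality take $y<z$. The set $B$ of values of formulas is closed under $f$. On
$B^r$ we have $f(x)=z$ exactly when $x_i=z$. So the two largest elements of $B$
form a dictator pair.
\end{proof}

Part~(b) telescopes. If $D^+(y)\ge2$ for all $y_1\le y\le y_2$, then
along~\eqref{eq:ode}, as long as the logarithms are finite,
\begin{equation}\label{eq:telescope}
\frac{d}{dt}\sum_{y=y_1}^{y_2}(2r)^{-y}\log P_{z^+(y)}
\ \ge\ (2r)^{-y_2}Q_{y_2}-(2r)^{1-y_1}Q_{y_1-1}.
\end{equation}

\begin{lemma}[Traps]\label{lem:trap}
Let $D^+(y)=0$, and suppose that initially $n$ agents hold values above $y$.
The probability that some agent holds a value above $y$ at time $t$ is at most
$Cn/N+Cne^{-t/4}$.
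\end{lemma}

\begin{proof}
If exactly one sample exceeds $y$ and its value is $z$, the output is less than
$z$. So $G_a\le rP_{a+1}+r^2P_{y+1}^2$ for $a>y$. The drift of
$U=\sum_{a>y}(2r)^{a-y-1}P_a$ is therefore at most $-U/2+CU^2$. This is at most
$-U/4$ until $U$ exceeds a constant $c$. Stopped at that time, $e^{t/4}U$ is a
supermartingale. So $U$ ever exceeds $c$ with probability at most $Cn/N$. The
probability that it does not, and that $U\ge1/N$ at time $t$, is at most
$Cne^{-t/4}$.
\end{proof}

Fix $\eta_0\in(0,1/4)$ so small that, in Lemma~\ref{lem:trap} and its dual, any
$n\le2\eta_0N$ such agents disappear by time $C\log N$ with probability at
least $1/2$. The next three subsections prove the following.

\begin{proposition}[Fast elimination]\label{prop:elim}
Let $f$ be tame with $D^+(0)=D^-(k)=0$. From every configuration, with
probability at least $c$, one of the values $0$ and $k$ is absent at time
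$C\log N$.
\end{proposition}

\subsection{Notation for the estimates}

Assume the hypotheses of Proposition~\ref{prop:elim} until it is proved. Let
$y_+$ be the largest $y<k$ with $D^+(y)=0$, and $y_-$ the smallest $y>0$ with
$D^-(y)=0$. Write $Q=Q_{y_+}$ and $\eta=(2r)^{-k}\eta_0/4$. The hypotheses give
\begin{equation}\label{eq:tame}
D^+(y)\ne1\ \text{ for }y<y_-,\qquad D^-(y)\ne1\ \text{ for }y>y_+ .
\end{equation}
A state is \emph{untrapped} if $P_{y_++1}\ge\eta_0$ and $Q_{y_--1}\ge\eta_0$.
Put $L_0=2+k\log(1/\eta_0)/\eta$. Let $\bar\cR$ be the set of states $P(1)$,
where $P(\cdot)$ runs over the solutions of~\eqref{eq:ode} with
$P(0)\in\bar\Sigma$ that are untrapped throughout $[1,L_0]$. This set is
compact. Put $\cR=\bar\cR\cap\Sigma$.

Along a solution in $\Sigma$, define for a Lipschitz vector function $u(t)$
\[
(\cL u)_a=\sum_bK_{ab}(u_b-u_a)+(\gamma_a-w_av_a^2)u_a-\dot u_a .
\]
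The substitution $\Delta_a=w_au_a$ turns the linearised equation
$\dot\Delta=A\Delta-\Delta$ into $\cL u=0$. To check this, use
$w_a+\dot w_a=G_a(1-G_a)+(G_a-P_a)^2$. Since $\dot P$ solves the linearised
equation, $\cL v=0$. In particular $\dot v$ is bounded. For a function of the
state, dots and $\cL$ refer to the flow~\eqref{eq:ode}.

The off-diagonal coefficients of $\cL$ are non-negative. So if $u\ge u'$, then
\begin{equation}\label{eq:max}
(\cL u)_a\ge(\cL u')_a\quad\text{at almost every time at which }u_a=u'_a .
\end{equation}

Let $J(s,t)$ be the matrix that carries solutions of $\cL u=0$ from time $s$ to
time $t$. Its entries are non-negative. Fix a window $[0,L]$ and a threshold
$a$, and put $\phi_b(s)=J_{ab}(s,L)$. Variation of constants gives
\begin{equation}\label{eq:duhamel}
\ip{\phi(s)}{u(s)}=u_a(L)+\int_s^L\ip{\phi}{\cL u}\,dt .
\end{equation}
Each of the three bounds in~\eqref{eq:K} is multiplicative along a chain of
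thresholds. Also $P_b$ and $1-P_b$ change by at most a factor $e^{rL}$ in the
window. Gronwall's inequality therefore gives
\begin{equation}\label{eq:phi}
\phi_b(s)\le C_L\min\Bigl\{1,\ \frac{w_b(s)}{w_a(L)},\
\frac{1-P_b(s)}{1-P_a(L)}\Bigr\}.
\end{equation}

\subsection{Estimates on the linearised equation}

\begin{lemma}[Strict Poincar\'e gain]\label{lem:strict}
For every $\theta>0$ there is $C_\theta$ such that
$w_a\le\theta+C_\theta\gamma_a$ on $\cR$.
\end{lemma}

\begin{proof}
By compactness it suffices to rule out a point $P(1)\in\bar\cR$ with $\cE_a=0$
and $w_a>0$. At all positive times, the support of a solution
of~\eqref{eq:ode} is the closure $B$ of its initial support under $f$.
By~\eqref{eq:ES}, $F_a$ is on $B^r$ a sum of functions of single coordinates.
It takes only two values, so it depends on only one coordinate $i$. By
idempotence, $F_a(x)=\mathbf 1\{x_i\ge a\}$ on $B^r$.

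The consecutive elements $y'<a\le z'$ of $B$ thus form a dictator pair. By
Lemma~\ref{lem:endpoint}(d) and~\eqref{eq:tame}, $y_-\le y'<z'\le y_+$. Let
$y_1=\min B$, which is less than $y_-$ because the state is untrapped. The
value $f(y_1^{i\to z'})$ lies in $B\cap[a,z']=\{z'\}$. By
Lemma~\ref{lem:endpoint}(a) and~\eqref{eq:tame}, every $y\in[y_1,y_-)$ has
$D^+(y)\ge2$ and $z^+(y)\le z'\le y_+$.

Apply~\eqref{eq:telescope} with $y_2=y_--1$, noting that $Q_{y_1-1}=0$. During
$[1,L_0]$ the sum lies in $[-k\log(1/\eta_0),0]$ and increases at rate at least
$4\eta$. This contradicts the choice of $L_0$.
\end{proof}

The constant vector is not a subsolution, since
$(\cL\mathbf 1)_a=\gamma_a-w_av_a^2$ may be negative. We correct it at small
velocities. Put
\[
\zeta_a=a(1-2P_a),\qquad g_a=1+\frac{v_a^2}{k+1-\zeta_a}.
\]

\begin{lemma}[A subsolution at small velocities]\label{lem:slow}
On $\Sigma$,
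\begin{equation}\label{eq:zeta}
(\cL\zeta)_a\ge\Gamma_a-C(\gamma_a+w_a).
\end{equation}
There is $\varepsilon_0\in(0,1/4]$ such that
$(\cL g)_a\ge c(\gamma_a+|v_a|^3)$ at every point of $\cR$ with
$|v_a|\le\varepsilon_0$.
\end{lemma}

\begin{proof}
We have $\dot\zeta_a=O(w_a)$. If $P_a\le1/2$, then $\zeta_b-\zeta_a\ge1-Cw_a$
for $b>a$, and the terms with $b<a$ are controlled by Lemma~\ref{lem:near}(c).
If $P_a>1/2$, the same inequality holds for $b<a$, and the dual of
Lemma~\ref{lem:near}(c) controls $b>a$. This proves~\eqref{eq:zeta}.

Put $\sigma_a=k+1-\zeta_a\in[1,2k+1]$ and $\beta=v_a/\sigma_a$. For every $b$
we have $v_b^2/\sigma_b\ge2\beta v_b-\beta^2\sigma_b$. For $b=a$, with $\beta$
held fixed, both the values and the time derivatives agree. Since $\cL v=0$, we
get $(\cL(v^2/\sigma))_a\ge-\beta^2(\cL\sigma)_a$. With~\eqref{eq:zeta} this
yields
\begin{equation}\label{eq:Lg}
(\cL g)_a\ge\gamma_a+v_a^2\,(c\Gamma_a-C\gamma_a-Cw_a).
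\end{equation}
It remains to bound the right side, which is invariant under duality. So assume
$P_a\le1/2$ and $|v_a|\le1/4$, and take $y$ as in Lemma~\ref{lem:near}. Let
$c_1$ be a small constant.

Suppose $\Gamma_a\le c_1$. Since $G_a/P_a-1=(1-P_a)v_a$,
Lemma~\ref{lem:near}(a) forces $D(y,a)=1$ and then gives $|v_a|\le C\Gamma_a$.
Part~(b) gives $|v_a|w_a\le C\gamma_a$. So the right side of~\eqref{eq:Lg} is
at least $(1-C|v_a|)\gamma_a+c|v_a|^3$.

Suppose $\Gamma_a>c_1$. Lemma~\ref{lem:strict} with $\theta$ small shows that
the right side is at least $(1-Cv_a^2)\gamma_a+cv_a^2$. In both cases a small
$\varepsilon_0$ gives the claim.
\end{proof}

Fix $\varepsilon=\varepsilon_0/(2+2r^2)$. With $v^\pm=\max(\pm v,0)$, define
\[
\chi_a=\max(|v_a|,\varepsilon g_a),\qquad \psi_a=v_a+v_a^++\chi_a .
\]
Since $1\le g_a\le1+r^2$, the equality $\chi_a=\varepsilon g_a$ implies
$|v_a|\le\varepsilon_0/2$. By~\eqref{eq:max} and Lemma~\ref{lem:slow}, almost
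everywhere along a solution in $\cR$,
\begin{equation}\label{eq:sub}
\cL v^+\ge0,\qquad
(\cL\chi)_a\ge c\,(\gamma_a+|v_a|^3)\,\mathbf 1\{|v_a|<\varepsilon\},\qquad
\cL\psi=\cL v^++\cL\chi .
\end{equation}
If $v_a<0$, then $\psi_a=(v_a+\varepsilon g_a)^+$. Hence $0\le\psi_a\le C$ and
$\psi_a\ge v_a+\varepsilon$, and $\psi_a>0$ implies $v_a\ge-\varepsilon_0/2$.

Next we define the potential. Let $\mathcal U=\{y>y_+:D^-(y)\ge2\}$,
$\beta_y=(2r)^y/\eta_0$ and $\Lambda=1+r\sum_{y\in\mathcal U}\beta_y$. Put
\[
W_a=-\Lambda\log Q_{a-1}
+\sum_{y\in\mathcal U}\beta_y\log Q_{\max(a-1,\,z^-(y))}.
\]
Recall that $Q_{b-1}=1-P_b$, so $\frac d{dt}\log Q_{b-1}=-P_bv_b$. It follows
that
\begin{equation}\label{eq:W}
0\le W_a\le\Lambda\log\frac1{1-P_a},\qquad |\dot W_a|\le CP_a,\qquad
W_b-W_a\le\Lambda\Bigl(\log\frac{1-P_a}{1-P_b}\Bigr)^+ .
\end{equation}

\begin{lemma}[The potential]\label{lem:potential}
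At every point of $\cR$ with $v_a\ge-1/2$ we have
$\dot W_a\ge Q-\eta-C\Gamma_a$.
\end{lemma}

\begin{proof}
As $\dot W_a$ is bounded, it suffices to show that $\liminf(\dot W_a-Q)\ge0$
along every sequence of such points with $\Gamma_a\to0$ and $\mu\to\mu^*$. By
Lemma~\ref{lem:strict}, $P_a$ tends to $0$ or to $1$.

Suppose $P_a\to0$. Then $a>y_++1$ and $\dot W_a\to0$. For $y$ in the support of
$\mu^*$, Lemma~\ref{lem:near}(a) gives $v_a\to D(y,a)-1$, so $D(y,a)\ge1$.
Since $D(y_+,a)=0$, Lemma~\ref{lem:endpoint}(a) forces $y>y_+$. Thus $Q\to0$.

Suppose $P_a\to1$. We show that $\liminf\dot W_a\ge1$. Let $y^*$ be the largest
element of the support of $\mu^*$; then $y^*\ge y_0:=\max(a,y_++1)$. By the
dual of Lemma~\ref{lem:near}(a),
\[
\tfrac d{dt}\log Q_{a-1}=-P_av_a\longrightarrow D(y^*,a-1)-1 .
\]
As $v_a\ge-1/2$, the limit is $-1$ or $0$. If it is $-1$, the choice of
$\Lambda$ gives the claim.

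If the limit is $0$, then $D(y^*,a-1)=1$. By the dual of
Lemma~\ref{lem:endpoint}(a) and~\eqref{eq:tame}, every $y\in[y_0,y^*]$ lies in
$\mathcal U$ and has $z^-(y)\ge a-1$. For all $y\in\mathcal U$, the dual of
Lemma~\ref{lem:endpoint}(b) gives
$\frac d{dt}\log Q_{z^-(y)}\ge P_y-2rP_{y+1}$. The terms with $y_0\le y\le y^*$
therefore contribute at least
\[
\beta_{y_0}P_{y_0}-2r\beta_{y^*}P_{y^*+1}\ge1-o(1)
\]
to $\dot W_a$. Every other term of $W_a$ is a multiple of $\log Q_{a-1}$, or
equals $\beta_y\log Q_{z^-(y)}$ with $y>y^*$. In both cases its derivative is
at least $-o(1)$.
\end{proof}

\begin{proposition}[Expansion on a window]\label{prop:window}
There are $L,\delta>0$ with the following property. Let $P(t)$
solve~\eqref{eq:ode} and lie in $\cR$ for $0\le t\le L$, and put
$\xi=\int_0^L(Q-2\eta)\,dt$. If $\psi_a(L)>0$, then
\begin{equation}\label{eq:window}
\sum_bJ_{ab}(0,L)\,\psi_b(0)\,
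\min\bigl\{2,\ e^{\delta(W_a(L)-W_b(0)-\xi)}\bigr\}\ \ge\ \psi_a(L)+\delta .
\end{equation}
\end{proposition}

\begin{proof}
In this proof $c$ and $C$ do not depend on $L$. Write
$I[u]=\int_0^L\ip\phi u\,dt$, and take products and functions of vectors
coordinatewise. Define
\[
V_b(s)=\max\Bigl\{W_b(s)-W_a(L)+\int_s^L(Q-2\eta)\,dt,\ \ -\eta(L-s)\Bigr\},
\]
\[
H=\ip{\phi(0)}{\psi(0)}-\psi_a(L)=I[\cL\psi]\ge0,\qquad
\Xi=\ip{\phi(0)}{\psi(0)V(0)} .
\]
By~\eqref{eq:phi} and~\eqref{eq:W}, $\phi_b(1+V_b^+)^2\le C_L$. In particular
$\Xi\le C_L$. We will find $L$ and $H_0>0$ such that
\begin{equation}\label{eq:claim}
H\le H_0\quad\Longrightarrow\quad\Xi\le-1 .
\end{equation}
This suffices. If $\delta\eta L\le\log2$, the minimum in~\eqref{eq:window} is
at least $e^{-\delta V_b(0)}\ge1-\delta V_b(0)$. The left side
of~\eqref{eq:window} is then at least $\psi_a(L)+H-\delta\Xi$, and
$H-\delta\Xi\ge\delta$ once $\delta\le H_0/(1+C_L)$.

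To prove~\eqref{eq:claim}, fix $L$ and take any sequence of solutions as in the
statement with $H\to0$. The functions $P,v,\phi$ are uniformly bounded and
Lipschitz, so we may assume that they converge uniformly on $[0,L]$.

\smallskip\noindent\emph{Step 1: $\lim v_a(L)\ge0$.}
Suppose the limit is negative, and put $u=v+\varepsilon g\le\psi$. Then
eventually $u_a(L)=\psi_a(L)$ and $|v_a(L)|\le\varepsilon_0/2$. By
Lemma~\ref{lem:slow}, $(\cL u)_a\ge\theta$ on a fixed interval ending at $L$,
for some fixed $\theta>0$. Also $\cL u$ is bounded, and $\phi(L-t)$ is within
$O(t)$ of the $a$th unit vector. For small $t$, \eqref{eq:duhamel} gives
\[
H\ge\ip{\phi(L-t)}{\psi(L-t)}-\psi_a(L)
\ge\ip{\phi(L-t)}{u(L-t)}-u_a(L)\ge\theta t-Ct^2 .
\]
This contradicts $H\to0$. As a consequence,
$I[\psi]\ge L\psi_a(L)\ge\varepsilon L-o(1)$.

\smallskip\noindent\emph{Step 2: $\limsup I[\Gamma]\le C$.}
By~\eqref{eq:duhamel}, \eqref{eq:sub} and $\cL v^-=\cL v^+$, for every $s$,
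\[
\varepsilon\sum_b\phi_b(s)\le\ip{\phi(s)}{\chi(s)}\le\chi_a(L)+H\le C,\qquad
\ip{\phi(s)}{v^-(s)}\le v_a^-(L)+H\to0 .
\]
Fix $b$. Since $\phi_b(s')\ge e^{-C(s-s')}\phi_b(s)$ for $s'\le s$, the times
at which $\lim\phi_b>0$ form an interval, possibly empty. On it $\lim v_b\ge0$.
Moreover $\lim v_b\notin(0,\varepsilon)$ there, by~\eqref{eq:sub} and
$I[\cL\chi]\to0$. By continuity there are two cases.

In the first, $\lim v_b\ge\varepsilon$ on the whole interval. Since
$\dot P_b=w_bv_b$, the integral of $\lim w_b$ over the interval is at most
$1/\varepsilon$. In the second, $\lim v_b=0$ on the whole interval. Then
$\int_0^L\phi_b\gamma_b\to0$ by~\eqref{eq:sub}, so $\int_0^L\phi_bw_b\to0$ by
Lemma~\ref{lem:strict}.

Hence $\limsup I[w]\le C$. Now~\eqref{eq:duhamel} with $u=\mathbf 1$ gives
$\limsup I[\gamma]\le C$. With $u=\zeta$ and~\eqref{eq:zeta} it gives
$\limsup I[\Gamma]\le C$.

\smallskip\noindent\emph{Step 3: the bound on $\Xi$.}
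As $V_a(L)=0$, we have $\Xi=I[\cL(\psi V)]$, where
\[
(\cL(\psi V))_b=V_b(\cL\psi)_b
+\sum_{b'\ne b}K_{bb'}\psi_{b'}(V_{b'}-V_b)-\psi_b\dot V_b .
\]
The first term contributes at most $C_L\sqrt H$, by Cauchy--Schwarz and the
boundedness of $\cL\psi$. By~\eqref{eq:K} and~\eqref{eq:W},
$\sqrt{K_{bb'}}\,(V_{b'}-V_b)\le C$. So the second term contributes at most
$CI[\sqrt\Gamma]\le C\sqrt{L\,I[\Gamma]}$. Where $\psi_b>0$,
Lemma~\ref{lem:potential} gives
$\dot V_b\ge\min(\dot W_b-Q+2\eta,\eta)\ge\eta-C\Gamma_b$. So the third term
contributes at most $CI[\Gamma]-\eta I[\psi]$. Altogether
\[
\limsup\Xi\le C\sqrt L+C-\eta\varepsilon L .
\]
Choose $L$ so that the right side is at most $-2$. Then~\eqref{eq:claim} holds
for some $H_0>0$.
\end{proof}

\subsection{The coupling}

Fix $L$ and $\delta$ from Proposition~\ref{prop:window}. A small
$\kappa\in(0,1/8)$ and a large $C_*$ will be chosen at the end. Put
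$t_N=C_*\log N$, $n_a=Nw_a$ and $\hat w_a=w_a+N^{\kappa-1}$. The
bounds~\eqref{eq:derivs} remain true with $\hat w$ in place of $w$. ``With high
probability'' means with probability tending to $1$ as $N\to\infty$.

In the process $X$, an agent with value $y$ moves to $z\ne y$ at rate $\nu(z)$.
This move \emph{crosses} the thresholds $a$ with $\min(y,z)<a\le\max(y,z)$. The
total rate of moves crossing $a$ is $N[(1-P_a)G_a+P_a(1-G_a)]$, which lies in
$[n_a,2rn_a]$. Define the function of the state
\[
\theta_{yz}=N^{-\kappa}\max\bigl\{(1+n_a)^{-1/2}:
\text{the move from $y$ to $z$ crosses }a\bigr\}.
\]
Let $X'$ start from the same configuration, with upward rates multiplied by
$1+\theta_{yz}$ and downward rates by $1-\theta_{yz}$. We build $X'$ from the
clocks and samples of $X$, by cancelling some downward moves and adding some
upward ones. Then $X'\ge X$ at all times. Let $P(t)$ and $P'(t)$ be the
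empirical states, and put $\Delta=P'-P\ge0$ and $\ell_a=\Delta_a/w_a$. Unmarked
quantities refer to $X$.

The drift of $P'_a$ is $G_a(P')-P'_a+\iota_a$, where
\begin{equation}\label{eq:iota}
N^{-\kappa}\frac{n_a'}{\sqrt{1+n_a'}}\ \le\ N\iota_a\ \le\ 2rN^{-\kappa}n_a' .
\end{equation}

\begin{lemma}[Tracking]\label{lem:track}
Fix $L_1\ge L+1$. With high probability the following hold for all
$t_0\in[0,t_N]$, where $\bar P$ solves~\eqref{eq:ode} with
$\bar P(t_0)=P(t_0)$.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item On $[t_0,t_0+L_1]$ we have
$|P_a-\bar P_a|+|P_a'-\bar P_a|\le CN^{-\kappa/3}\hat w_a$ for every $a$.
\item Suppose that $P$ stays in $\Sigma$ on this interval. Put $t=t_0+1$, and
let $J=J(t,t+L)$ be computed along $\bar P$. If $n_a(t+L)\ge N^{3\kappa}$, then
\[
\ell_a(t+L)\ \ge\ cN^{-\kappa}n_a(t+L)^{-1/2}
+\sum_b\bigl(J_{ab}-o(1)\bigr)^+\ell_b(t),
\]
where the $o(1)$ is uniform.
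\end{enumerate}
\end{lemma}

\begin{proof}
Consider the processes counting the upward and the downward jumps of $NP_a$,
$NP_a'$ and $N\Delta_a$. Each is a unit Poisson process run at its compensator,
which is at most $N^2$ on $[0,2t_N]$. By Chernoff's inequality and a union
bound, with high probability, on every subinterval of $[0,2t_N]$ the increment
$Z$ of each process and the increment $\bar Z$ of its compensator satisfy
\begin{equation}\label{eq:poisson}
|Z-\bar Z|\le(1+\sqrt{\bar Z})\log^2N\le\bar Z/\log N+\log^6N .
\end{equation}

(a) The relative entropy of the law of $X'$ with respect to that of $X$ grows
at a rate bounded by the sum, over moves, of the unperturbed rate times
$\theta_{yz}^2$. This sum is at most $2rkN^{-2\kappa}$. By Pinsker's
inequality, the two laws on $[0,2t_N]$ are at total variation distance
$O(N^{-\kappa}\sqrt{\log N})$. The function
\[
\Theta(p)=\int_0^p\frac{du}{u(1-u)+N^{\kappa-1}}
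\]
is increasing and at most $C\log N$. So $\Theta(P'_a(t))-\Theta(P_a(t))$ is
non-negative and has mean $O(N^{-\kappa}\log^2N)$. By Markov's inequality, with
high probability it is at most $N^{-\kappa/2}$ at all integer times up to
$2t_N$. Since $|d\log\hat w_a/d\Theta|\le1$, at these times
$\Delta_a\le2N^{-\kappa/2}\hat w_a$.

Let $t_0$ be an integer. Stop when some $|P_a-\bar P_a|$ or $|P'_a-\bar P_a|$
exceeds $\hat w_a(\bar P)/2$. Until then, $\hat w_a$ is comparable to
$\hat w_a(t_0)$ on the convex hull of $P,P',\bar P$. By~\eqref{eq:derivs}, $G$
is Lipschitz there, with a bounded constant, for the norm
$\max_a|u_a|/\hat w_a(t_0)$. In this norm the martingale parts of $P$ and $P'$
are at most $N^{-\kappa/3}$, by~\eqref{eq:poisson} and $N\hat w_a\ge N^\kappa$.
So are $\iota$ and $\Delta(t_0)$. Gronwall's inequality gives~(a) and shows
that the stopping does not occur. In particular
$\Delta_a\le CN^{-\kappa/3}\hat w_a$ at all times, so the same argument applies
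to every real $t_0$.

(b) Write $G(P')-G(P)=\tilde A\Delta$ with
$\tilde A=\int_0^1A(P+u\Delta)\,du\ge0$. The integer $N\Delta_a$ counts the
agents whose value is below $a$ in $X$ and at least $a$ in $X'$. It decreases
only when one of them updates, hence at rate at most $N\Delta_a$. Put
$\alpha=1/\log N$. By~\eqref{eq:poisson}, every increment of every coordinate
of
\[
\Delta(s)-\int_t^s\bigl[(1-\alpha)(\tilde A\Delta+\iota)
-(1+\alpha)\Delta\bigr]
\]
is at least $-2N^{-1}\log^6N$. So each coordinate is a non-decreasing function,
its running maximum, plus an error of at most this size. Let $\tilde M(s)\ge0$
be the propagator of $\dot u=(1-\alpha)\tilde Au-(1+\alpha)u$ from $s$ to
$t+L$. Variation of constants gives
\[
\Delta(t+L)\ge\tilde M(t)\Delta(t)
+\frac12\int_t^{t+L}\tilde M(s)\iota(s)\,ds-CN^{-1}\log^6N .
\]
We have $\tilde M_{aa}\ge e^{-2L}$. By~\eqref{eq:iota} and~(a), the $a$th
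coordinate of the integral is at least
$cN^{-1-\kappa}\sqrt{n_a}\ge cN^{-1+\kappa/2}$. This absorbs the error term.

By~(a) and~\eqref{eq:derivs},
$\tilde A_{bb'}=A_{bb'}(\bar P)+o(\hat w_b/\hat w_{b'})$ for all $b,b'$. Let
$M$ be the propagator of $\dot u=A(\bar P)u-u$ from $t$ to $t+L$. Gronwall's
inequality in the weighted norm gives $M_{ab}=O(\hat w_a/\hat w_b)$ and
$\tilde M_{ab}(t)=M_{ab}+o(\hat w_a/\hat w_b)$. As $\hat w_a\sim w_a$, it
follows that $\tilde M_{ab}(t)\,w_b(t)/w_a(t+L)=J_{ab}+o(1)$. Dividing by
$w_a(t+L)$ proves~(b).
\end{proof}

If $P\in\Sigma$ and $n_a\ge N^{2\kappa}$, then~(a) and~\eqref{eq:derivs} show
that the values of $v_a$, $\psi_a$ and $W_a$ at $P$ and at $\bar P$ differ by
$o(1)$. For $W_a$ this uses that it involves only the $Q_y$ with $y\ge a-1$,
all of which are at least $w_a$.

\begin{proof}[Proof of Proposition~\ref{prop:elim}]
Suppose the proposition fails. For fixed $N$, consensus has positive
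probability in any time interval. So there is a sequence of configurations,
with $N\to\infty$, from which with high probability both $0$ and $k$ survive
for a time $t$ with $t/\log N\to\infty$. We work along this sequence.

By the choice of $\eta_0$ and the strong Markov property, with high probability
\begin{equation}\label{eq:untrapped}
P\in\Sigma,\qquad P_{y_++1}\ge2\eta_0,\qquad Q_{y_--1}\ge2\eta_0
\qquad\text{throughout }[0,2t_N].
\end{equation}
Similarly, for each fixed $n_0$, with high probability $NP_k\ge n_0$
throughout. Indeed, if fewer than $n_0$ agents hold $k$, then with probability
bounded below they all update in the next unit of time while nobody samples
them.

\smallskip\noindent\emph{Step 1: $Q$ is large on average.}
We claim that, for $C_*$ large, with high probability
\begin{equation}\label{eq:average}
\int_0^{t_N}Q\,dt\ge4\eta\,t_N .
\end{equation}
If $y_+\ge y_--1$, this follows from~\eqref{eq:untrapped}. Otherwise every $y$
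with $y_+<y<y_-$ has $D^+(y)\ge2$, by the definition of $y_+$
and~\eqref{eq:tame}. Let $\Omega$ be the sum in~\eqref{eq:telescope} over these
$y$, stopped when $NP_k<n_0$. The drift of $\log P_z$ in the chain is
$G_z/P_z-1+O(1/n_0)$, and its quadratic variation grows at a bounded rate. So,
under~\eqref{eq:untrapped}, $\Omega$ has drift at least $8\eta-Q-C/n_0$. Its
martingale part at time $t_N$ is $o(t_N)$ with high probability, and
$|\Omega|\le k\log N$. Taking $n_0$ and $C_*$ large gives~\eqref{eq:average}.

Put $L_2=2/(\eta_0\varepsilon\eta)$. From now on fix an outcome on
which~\eqref{eq:untrapped}, \eqref{eq:average} and Lemma~\ref{lem:track} hold,
with $L_1=1+L+L_0+L_2$. The constants $c,C,\rho$ below do not depend on
$\kappa$ or $C_*$.

\smallskip\noindent\emph{Step 2: a starting point.}
Let $t^*$ maximise $\int_0^t(Q-3\eta)$ over $t\in[0,t_N]$. Then
$t^*\ge\eta t_N$, and $\int_s^{t^*}Q\ge3\eta(t^*-s)$ for all $s\le t^*$. Put
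$a_0=y_++1$, so that $Q=1-P_{a_0}$. Somewhere in $[t^*-L_2,t^*]$ we have
$Q\ge3\eta$. By Lemma~\ref{lem:track}(a), $w_{a_0}\ge c$ on all of this
interval.

Suppose that $v_{a_0}<-\varepsilon/2$ throughout the interval. Then the
tracking solution satisfies $\frac d{dt}\bar Q\ge\eta_0\varepsilon\bar Q/3$ and
$\int\bar Q\ge2\eta L_2$. So $\bar Q$ increases by more than $1$, which is
impossible. Hence there is $t_1\in[t^*-L_2,t^*]$ with
\begin{equation}\label{eq:start}
w_{a_0}(t_1)\ge c,\qquad\psi_{a_0}(t_1)\ge\frac\varepsilon2,\qquad
\int_s^{t_1}(Q-2\eta)\ge\eta(t_1-s)-C\quad(0\le s\le t_1).
\end{equation}

\smallskip\noindent\emph{Step 3: one step backwards.}
For a small constant $\rho\le\varepsilon/2$, call $(a,t)$ \emph{admissible} if
$\psi_a(t)\ge\rho$. For such a pair put
\[
\lambda_a(t)=\ell_a(t)\,e^{\delta W_a(t)}/\psi_a(t).
\]
Let $(a,t+L)$ be admissible, with $1\le t\le t_N-L$ and
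$n_a(t+L)\ge N^{3\kappa}$. We claim that there is an admissible $(b,t)$ with
\begin{equation}\label{eq:step}
n_b(t)\ge c\,n_a(t+L),\qquad \lambda_a(t+L)\ge e^{\delta\xi}\lambda_b(t),
\qquad\text{where }\xi=\int_t^{t+L}(Q-2\eta).
\end{equation}
Start $\bar P$ from $P(t-1)$. By~\eqref{eq:untrapped} and
Lemma~\ref{lem:track}(a), it lies in $\cR$ during $[t,t+L]$, and
$\psi_a(\bar P(t+L))>0$. Apply~\eqref{eq:window} to it. Discard the terms with
$J_{ab}<\rho$ or $\psi_b(\bar P(t))<2\rho$. Their sum is at most $C\rho$, and
we fix $\rho$ so that this is at most $\delta/2$. Let $B$ be the set of
remaining thresholds. By~\eqref{eq:phi}, each $b\in B$ has
$n_b(t)\ge c\,n_a(t+L)$. So $(b,t)$ is admissible, and replacing $\bar P$ by
$P$ in $\psi$, $W$ and $\xi$ costs $o(1)$. The remaining slack $\delta/2$
absorbs this error and the $o(1)$ of Lemma~\ref{lem:track}(b). After that we
drop the truncation at $2$ and obtain
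\[
\sum_{b\in B}\bigl(J_{ab}-o(1)\bigr)\,\psi_b(t)\,
e^{\delta(W_a(t+L)-W_b(t)-\xi)}\ \ge\ \psi_a(t+L).
\]
Lemma~\ref{lem:track}(b) now gives~\eqref{eq:step} for the $b\in B$ that
minimises $\lambda_b(t)$.

\smallskip\noindent\emph{Step 4: iteration.}
Start from $(a_0,t_1)$, where $\lambda\le C$ by~\eqref{eq:start},
\eqref{eq:W} and $\Delta\le1$. Apply~\eqref{eq:step} repeatedly. Stop at the
first pair $(b,s)$ with $n_b(s)<N^{4\kappa}$ or $s<2L+1$. At this pair we still
have $n_b(s)\ge N^{3\kappa}$ and $s\ge L+1$. Also $\lambda_b\ge c\ell_b$. So
\eqref{eq:start} and Lemma~\ref{lem:track}(b) give
\begin{equation}\label{eq:contra}
e^{\delta\eta(t_1-s)}\,N^{-\kappa}\,n_b(s)^{-1/2}\le C .
\end{equation}

If $n_b(s)<N^{4\kappa}$, then $n$ has fallen from $cN$ to below $\sqrt N$,
losing a bounded factor at each step. So $t_1-s\ge c\log N$, and the left side
of~\eqref{eq:contra} is at least $N^{c-3\kappa}$. If instead $s<2L+1$, then
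$t_1-s\ge\eta t_N-C$, and the left side is at least $cN^{\delta\eta^2C_*-1}$.
With $\kappa$ small and $C_*$ large, both cases contradict~\eqref{eq:contra}.
\end{proof}

\subsection{The non-degenerate theorem}

Restricting $f$ to an interval of values leaves each invasion degree unchanged
or replaces it by $0$. So non-degeneracy and tameness pass to restrictions, and
critical pairs of a restriction are critical pairs of $f$. The range can shrink
at most $k$ times. To prove $\max_x\E_x\tau\le Ct$, it is therefore enough to
show that from every non-constant configuration the range shrinks by time $Ct$
with probability at least $c$. In doing so we may relabel the range as $[0,k]$.

\begin{lemma}\label{lem:shrink}
Let $f$ be tame, with $D^+(0)\ne1$ and $D^-(k)\ne1$. From every configuration
with range $[0,k]$, the range shrinks by time $C\log N$ with probability at
least $c$.
\end{lemma}

\begin{proof}
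If both degrees vanish, this is Proposition~\ref{prop:elim}. Otherwise, by
duality, $D(0,z)\ge2$ for some $z$. The indicators of holding a value at least
$z$ then dominate the binary dynamics with rule $x_1\vee x_2$. In that dynamics
the count steps up at least twice as fast as it steps down, so it is absorbed
at $N$ with probability at least $1/2$. Its mean absorption time is $O(\log N)$
by~\cite[Theorem~1(i)]{Mossel}. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:shrink}, $\max_x\E_x\tau\le C\log N$. Fix $x$, restrict $f$
to its range, and put $d=d_f(x)$.

\emph{Upper bound.} We may assume $d\le\sqrt N$. Apply Lemma~\ref{lem:trap} and
its dual at the attracting value that defines $d$. They give
$\Pp(\tau>t)\le Cd/N+Cde^{-t/4}$. Integrate this up to $t=4\log N$, and use the
worst-case bound afterwards. The result is
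\[
\E_x\tau\le C(1+\log d)+CdN^{-1}\log N\le C(1+\log d).
\]

\emph{Lower bound.} Let $y$ be a most frequent value, and let $d'$ be the
number of agents not holding it. Two different values each have at least
$\max(1,d'/k)$ holders. With probability at least $c$, both groups contain an
agent that has not updated by time $1+\log\max(1,d'/k)$. Hence
\begin{equation}\label{eq:coupon}
\E_x\tau\ge c(1+\log d').
\end{equation}
This suffices if $y$ is attracting, since then $d'\ge d$. It also suffices if
$d'\ge N/(8r)$.

In the remaining case, non-degeneracy gives a value $z$ in the range with
$D(y,z)\ge2$; say $z>y$. While fewer than $N/(8r)$ agents differ from $y$,
Lemma~\ref{lem:endpoint}(b) gives $G_z\ge\frac32P_z$. So $NP_z$, which starts
at $1$ or more, steps up at least $3/2$ times as fast as it steps down. With
probability at least $1/3$, the number of agents differing from $y$ reaches
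$N/(8r)$ before $P_z$ hits $0$. Applying~\eqref{eq:coupon} at that time gives
$\E_x\tau\ge c\log N$.
\end{proof}

\section{The degenerate case}\label{sec:deg}

\subsection{The lower bound}

The count $N\mu(z)$ steps up at rate $N(1-\mu(z))\nu(z)$ and down at rate
$N\mu(z)(1-\nu(z))$. We need two elementary facts about it. In each, the
hypotheses and the conclusion are understood up to a given stopping time.

\begin{lemma}\label{lem:barrier}
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item Suppose that $\mu(z)$ starts at $0$, and that $\nu(z)\le(1-\theta)\mu(z)$
whenever $\mu(z)\in[u,2u]$. Then $\mu(z)$ exceeds $2u$ by time $N$ with
probability at most $N^2e^{-\theta(Nu-1)}$.
\item Suppose that $N\mu(z)$ starts at $\lceil Np\rceil$, where $Np\to\infty$,
and that $|\nu(z)-\mu(z)|\le C/N$. Then, for some $c>0$, with probability at
least $9/10$ we have $\mu(z)\in[p/2,2p]$ until time $cNp$.
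\end{enumerate}
\end{lemma}

\begin{proof}
(a) Inside the band, $(1-\theta)^{-N\mu(z)}$ is a supermartingale. So each
entry from below leads to a crossing with probability at most
$(1-\theta)^{Nu-1}$. The mean number of entries by time $N$ is at most $N^2$.

(b) Stop on leaving the interval. By time $cNp$ the drift moves the count by at
most $CcNp$, and the martingale part has variance at most $Cc(Np)^2$. Apply
Doob's inequality with $c$ small.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(ii)]
If $m=\infty$, start on a dictator pair and use~\cite[Theorem~1(ii)]{Mossel}.
Let $m<\infty$. By restriction and duality, we may assume that $m$ is attained
by the critical pair $(0,k)$, with coordinate $1$. Thus $D(0,z)=0$ for $0<z<k$,
and $x_1=k$ implies $f(x)=k$. Put $p=N^{-1/m}$. Start with $\lceil Np\rceil$
agents at $k$ and the rest at $0$.

Let $\omega(z)$ be the least number of leaves labelled $k$ in a formula of
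value $z$, or $\infty$ if there is none. Put $e(z)=\min(\omega(z),m-1)$. Then
$e(0)=0$, $e(k)=1$, and $e(z)\ge1$ for $z>0$. Joining formulas at a new root
shows that
\begin{equation}\label{eq:orders}
\sum_ie(x_i)\ge e(f(x)),\qquad\text{and}\qquad
\sum_ie(x_i)\ge m\ \text{ if }f(x)=k,\ x_1<k .
\end{equation}
For the second inequality, if all $\omega(x_i)\le m-1$ use the definition of
$m$. Otherwise one coordinate contributes $m-1$, and another coordinate equals
$k$.

Order the non-zero values by increasing $e$, breaking ties by decreasing value.
Then $k$ comes first. We choose constants $C_z$ in this order, starting with
$C_k=1$. Stop the process when $\mu(k)<p/2$, or when $\mu(z)>2C_zp^{e(z)}$ for
some $z>0$.

Let $0<z<k$, and let $x$ satisfy $f(x)=z$ and $\sum_ie(x_i)=e(z)$. Then every
non-zero $x_i$ precedes $z$. Indeed, if there are several, each has smaller
$e$. If there is only one, it has the same $e$, and it exceeds $z$ because
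$D(0,z)=0$. Hence, before stopping, $\nu(z)\le(C_z'+o(1))p^{e(z)}$, where
$C'_z$ depends only on the earlier constants. Take $C_z=2C_z'+1$. Then
Lemma~\ref{lem:barrier}(a) applies with $\theta=1/2$ and $u=C_zp^{e(z)}$, for
which $Nu\ge N^{1/m}$. So with high probability no $z<k$ causes a stop by time
$N$.

By~\eqref{eq:orders}, before stopping we have
$0\le\nu(k)-\mu(k)=\Pp(f(Y)=k,\ Y_1<k)\le Cp^m=C/N$. By
Lemma~\ref{lem:barrier}(b), $\tau\ge cNp$ with probability at least $1/2$. Thus
$\E T\ge cN^{2-1/m}$.
\end{proof}

\subsection{The upper bound for tame rules}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(ii)]
Put $M=N^{1-1/m}$. We show that a range $[0,k]$ shrinks by time $CM\log N$ with
probability at least $c$. By Lemma~\ref{lem:shrink} and duality, we may assume
$D^+(0)=1$. Let $z=z^+(0)$, let the critical coordinate be $1$, and put
$n=NP_z$. The range shrinks when $n$ hits $0$ or $N$.

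Since $G_z\ge P_z$, the upward rate of $n$ is at least its downward rate, and
at least $n(N-n)/N$. So the increasing convex function
\[
\Phi(n)=\sum_{j<n}\ \sum_{i=1}^{j}\frac N{i(N-i)}\ \le\ Cn\log N
\]
has drift at least $1$ while $0<n<N$. For any $M'\le N$, the mean exit time of
$n$ from $(0,M')$ is therefore at most $CM'\log N$. Taking $M'=N$ settles the
case $m=\infty$. For $m<\infty$, it lets us assume that initially $n\ge3C_0M$,
where $C_0$ is a constant chosen below.

Suppose $C_0M\le n\le(1-\eta_0)N$. The count one unit of time later
stochastically dominates the count $Z$ obtained by starting with $n$ agents at
$z$ and the rest at $0$. In that process, tracing an agent's value back through
the updates gives a formula. Write $Z=Z_1+Z_2$, where $Z_1$ counts the agents
whose principal leaf is labelled $z$. All of them hold $z$.

The count $Z_1$ is that of a voter model, so $\E Z_1=n$ and $\Var Z_1\le2n$.
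Outside an event of probability $e^{-cn}$, we have $Z_1\ge n/3$ and $Z\le Cn$.
The first bound comes from the agents that do not update. The second holds
because the upward rate of the count is at most $r$ times the count.

Fix a formula attaining $m(0,z)\le m$. With probability at least $c$, the
history of a given agent has exactly its shape, with all sampled agents
distinct. Given this, the labels match with probability at least $c(n/N)^m$.
Hence $\E Z_2\ge cN(n/N)^m=c(n/M)^m$. Now
\[
\frac1{1+Z}\le\frac1{1+n}-\frac{Z_1-n}{(1+n)^2}
+\frac{(Z_1-n)^2}{(1+n)^2(1+Z_1)}-\frac{Z_2}{(1+Z)^2}.
\]
The exceptional event is negligible, since $n\ge\sqrt N$. So, for $C_0$ large,
\[
\E\frac1{1+Z}-\frac1{1+n}\ \le\ \frac{C-c(n/M)^m}{n^2}\ \le\ -\frac c{M^2},
\]
where the last step uses $m\ge2$.

Observe the chain at integer times and apply optional stopping to $1/(1+n)$.
The count leaves $[C_0M,(1-\eta_0)N]$ in mean time at most $CM$, and it leaves
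at the top with probability at least $1/2$. As $m<\infty$, there is no dictator
pair. So Lemma~\ref{lem:endpoint}(a) and~(c) give $D^-(z)=0$. By the choice of
$\eta_0$, the value $0$ then disappears in a further time $C\log N$ with
probability at least $1/2$.
\end{proof}

\subsection{A rule that is not tame}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Use the alphabet $\{-2,\dots,2\}$ and arguments $(x,y_1,\dots,y_l)$. Define $f$
by the first line that applies:
\[
f(x,y)=\begin{cases}
\max(x,y_1)&\text{if all }y_i\ge1,\\
\min(x,y_1)&\text{if all }y_i\le-1,\\
x&\text{if }|x|=2,\\
1&\text{if }y_1,y_2\ge1,\\
-1&\text{if }y_1,y_2\le-1,\\
0&\text{if }xy_i<0\text{ for some }i,\\
x&\text{otherwise.}
\end{cases}
\]
This map is idempotent and odd. To see that it is monotone, read the lines from
the bottom. For $|x|\le1$, the last two lines define a monotone map into
$[-1,1]$. Each of the other lines raises the map to a monotone function on an
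up-set, or lowers it to a monotone function on a down-set; the third line does
both.

On $\{0,1\}$ the rule is $x\vee(y_1\wedge y_2)$, so $D^+(0)=1$ and $m(0,1)=2$.
Direct inspection gives $D^+(1)=2$ and $D^-(1)=D^-(2)=0$. By oddness, the only
critical pairs are $(0,\pm1)$. Thus $m(f)=2$.

Put $p=N^{-1/l}$. Start with $\lceil Np\rceil$ agents at each of $2$ and $-2$,
and the rest at $0$. Stop when one of $\mu(\pm2)$ leaves $[p/2,2p]$, or one of
$\mu(\pm1)$ exceeds $2p$. The events $\{f=2\}$ and $\{x=2\}$ can differ only
when all $y_i$ are non-zero. So before stopping,
$|\nu(2)-\mu(2)|\le Cp^l=C/N$.

The output $1$ requires either $y_1,y_2\ge1$, or $x=1$ with no negative $y_i$.
So before stopping, if $\mu(1)\ge p$ and $N$ is large,
\[
\nu(1)\le16p^2+\mu(1)(1-p/2)^l\le\mu(1)\bigl(1+16p-lp/3\bigr)\le(1-p)\mu(1).
\]
The same bounds hold for $-1$ and $-2$. Apply Lemma~\ref{lem:barrier}(a) to
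$\pm1$ with $\theta=u=p$, noting that $Np^2=N^{1-2/l}$. Apply
Lemma~\ref{lem:barrier}(b) to $\pm2$. With probability at least $1/2$ the
process is not stopped by time $cNp$. Hence $\E T\ge cN^{2-1/l}$.
\end{proof}

\begin{problem}
Can the factor $\log N$ be removed from Theorem~\ref{thm:main}(ii)? Does every
rule on a finite ordered alphabet satisfy $\max_x\E_xT=O(N^2)$, and what is the
exponent of a rule that is not tame?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BP} J.~Becker and K.~Panagiotou. Limit laws for consensus protocols on
the complete graph. arXiv:2605.19131, 2026.

\bibitem{BH} M.~Bena\"im and M.~W. Hirsch. Stochastic approximation algorithms
with constant step size whose average is cooperative. \emph{Ann. Appl.
Probab.} 9 (1999), 216--241.

\bibitem{Cha} S.~Chatterjee. A general method for lower bounds on fluctuations
of random variables. \emph{Ann. Probab.} 47 (2019), 2140--2171.

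\bibitem{CRS} C.~Cooper, T.~Radzik and T.~Shiraga. Discrete incremental voting
on expanders. arXiv:2409.12615, 2024.

\bibitem{DGMSS} B.~Doerr, L.~A. Goldberg, L.~Minder, T.~Sauerwald and
C.~Scheideler. Stabilizing consensus with the power of two choices.
\emph{Proc. SPAA}, 2011.

\bibitem{ES} B.~Efron and C.~Stein. The jackknife estimate of variance.
\emph{Ann. Statist.} 9 (1981), 586--596.

\bibitem{FKN} E.~Friedgut, G.~Kalai and A.~Naor. Boolean functions whose
Fourier transform is concentrated on the first two levels. \emph{Adv. in Appl.
Math.} 29 (2002), 427--437.

\bibitem{HA} Y.~Heller and S.~Arigapudi. Global stability of coordination under
monotone sampling. Preprint, as cited in~\cite{Mossel}.

\bibitem{Hirsch} M.~W. Hirsch. Systems of differential equations that are
competitive or cooperative II: Convergence almost everywhere. \emph{SIAM J.
Math. Anal.} 16 (1985), 423--439.

\bibitem{Hof} J.~Hofbauer. A general cooperation theorem for hypercycles.
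\emph{Monatsh. Math.} 91 (1981), 233--240.

\bibitem{Mossel} E.~Mossel. Consensus times for monotone aggregation dynamics.
arXiv:2609.04468, 2026.

\bibitem{SY} G.~Schoenebeck and F.-Y. Yu. Consensus of interacting particle
systems on Erd\H{o}s--R\'enyi graphs. \emph{Proc. SODA}, 2018.

\bibitem{SS} N.~Shimizu and T.~Shiraga. Quasi-majority functional voting on
expander graphs. arXiv:2002.07411, 2020.

\end{thebibliography}

\end{document}
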